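\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\square$\medskip}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\noindent{\large\bf Relations between Lie Resolvents}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Let $G$ be a finite group and $F$ a field of prime characteristic $p$. The Lie resolvents $\Phi^r$ are linear maps on the Green ring of $FG$ from which the Lie powers of all modules can be recovered. Bryant and Schocker proved that $\Phi^{p^mk}=\Phi^{p^m}\circ\Phi^k$ when $p\nmid k$, and suggested that certain related maps $\rho^{p^m}$ might vanish for large $m$. Suppose that $FG$ has wild representation type; for odd $p$ this just means that the Sylow $p$-subgroups are not cyclic. We prove that their factorisation, together with the known relations in degrees prime to $p$, gives a complete set of defining relations for the ring generated by the $\Phi^r$. We also prove that $\rho^{p^m}\neq0$ for every $m$. In contrast, if $p=2$ and the Sylow $2$-subgroups are cyclic of order $q$, then $\Phi^r=0$ whenever $4\mid r$, and $\rho^r\neq0$ precisely when $r\mid q$.

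\medskip\noindent
{\bf Keywords:} Lie power, Lie resolvent, Adams operation, Green ring, polynomial functor

\medskip\noindent
{\bf Mathematics Subject Classification:} 17B01, 20C20, 20C30, 20J06

\section{Introduction}

Throughout, $F$ is a field of prime characteristic $p$ and modules are finite-dimensional. For a group $G$ we write $R_{FG}$ for the Green ring of $FG$. The tensor, symmetric and Lie powers of a module $V$ are denoted by $T^r(V)$, $S^r(V)$ and $L^r(V)$. Bryant \cite{B1} showed that the formula
\begin{equation}\label{phi}
\Phi^r(V)=\sum_{d\mid r}\mu(r/d)\,d\,L^d(T^{r/d}(V))
\end{equation}
defines a linear map $\Phi^r$ on $R_{FG}$, the $r$th Lie resolvent, and that $rL^r(V)=\sum_{d\mid r}\Phi^d(V^{r/d})$. The Adams operations $\psi^r$ are the linear maps given by $\sum_r\psi^r(V)t^r/r=\log\sum_rS^r(V)t^r$. For $k$ and $l$ prime to $p$ one has $\Phi^k=\mu(k)\psi^k$ and $\psi^k\circ\psi^l=\psi^{kl}$, again by \cite{B1}.

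The Factorisation Theorem of Bryant and Schocker \cite{BS} asserts that $\Phi^{p^mk}=\Phi^{p^m}\circ\Phi^k$ for $p\nmid k$. The case $m=1$ is due to Erdmann and Schocker \cite{ES}. Altogether we have the relations
\begin{equation}\label{rel}
\begin{array}{ll}
\Phi^1=1,&\\
\Phi^{rk}=\Phi^r\circ\Phi^k&\mbox{if $p\nmid k$ and $(r,k)=1$,}\\
\Phi^{\ell^j}=0&\mbox{if $\ell\neq p$ is prime and $j\geq2$.}
\end{array}
\end{equation}
As explained in \cite[\S5]{BS}, the Factorisation Theorem is equivalent to the vanishing of
$$\rho^r=\frac1r\sum_{d\mid r}\Phi^d\circ\psi^{r/d}$$
whenever $r$ is not a power of $p$. Bryant and Schocker observed that, by \cite{B2,B3}, $\rho^{p^m}=0$ for $m>1$ if $G$ is finite and $p^2\nmid|G|$. They speculated that $\rho^{p^m}=0$ for all large $m$ whenever $G$ is finite.

Later work has clarified the modules arising in the reduction to $p$-power degree \cite{BJW}, and the complexity and vertices of the Lie modules of symmetric groups \cite{CHN,BDEM}. When $p^2$ divides $|G|$, Lie powers have been found in particular cases, such as free modules for cyclic and quaternion groups \cite{BM} and the regular module for the four-group in degree $8$ \cite{KS}. To our knowledge it has remained open whether the $\Phi^r$ satisfy further relations in general, and whether the speculation is correct.

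Call a finite group $G$ {\it wild\/} if its Sylow $p$-subgroups are not cyclic and, when $p=2$, not dihedral (including the four-group), semidihedral or generalised quaternion. By \cite{BD}, this is the condition for wild representation type. Our main result, the `Presentation Theorem', is that for every wild $G$ and every $F$ the relations (\ref{rel}) are {\it defining\/} relations for the ring generated by the Lie resolvents. Thus the Factorisation Theorem becomes a complete description of this ring. For odd $p$ the hypothesis on $G$ is necessary as well as sufficient. We also show that $\rho^{p^m}\neq0$ for all $m$ when $G$ is wild, so the speculation already fails for $C_p\times C_p$ with $p$ odd and for $C_4\times C_2$.

In \S2 we attach to each polynomial operation a virtual module for a symmetric group, called its symbol. In \S3 we construct modules, for a fixed abelian group of order $p^2$ or $8$, whose tensor powers have endomorphisms under tight control. In \S4 we use them to show that the Green ring of a single wild group detects symbols of every degree, and we deduce the results just described.

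Finally, in \S5, we take $p=2$ and suppose that the Sylow $2$-subgroups are cyclic, of order $q$. Here the Factorisation Theorem can be strengthened to the statement that $\rho^r=0$ unless $r\mid q$, which proves the speculation with the best possible bound. In fact $\Phi^r=0$ whenever $4\mid r$. We do not settle the speculation for cyclic Sylow subgroups of odd order at least $p^2$, or for the dihedral, semidihedral and quaternion cases.

\section{Polynomial functors and operations}

By a {\it functor of degree\/} $n\geq1$ we mean a homogeneous strict polynomial functor in the sense of \cite{FS}. All those we use are built from the $T^r$, $S^r$ and $L^r$ by direct sums, tensor products and composition. If $A$ is such a functor, a decomposition $V=V_1\oplus\cdots\oplus V_b$ splits $A(V)$ into weight spaces, indexed by multidegrees. A weight space is {\it multilinear\/} if its degree in each $V_i$ is at most $1$.

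The multilinear weight space of $A(F^n)$ is a module $Y(A)$ for the symmetric group $\Sigma_n$, the image of $A$ under the Schur functor. Thus $Y(S^n)$ is trivial, $Y(T^n)$ is regular, and $Y(L^n)$ is the Lie module $\Lie(n)$, whose restriction to $\Sigma_{n-1}$ is regular. If $A$ and $B$ have degrees $r$ and $s$, then $Y(A\otimes B)$ is induced from $\Sigma_r\times\Sigma_s$, and
\begin{equation}\label{wr}
Y(A\circ B)=\bigl(Y(B)^{\otimes r}\otimes Y(A)\bigr){\uparrow}_{\Sigma_s\wr\Sigma_r}^{\Sigma_{rs}}.
\end{equation}
We think of (\ref{wr}) as a direct sum of copies of $Y(B)^{\otimes r}\otimes Y(A)$, one for each partition of $\{1,\dots,rs\}$ into blocks of size $s$.

An {\it operation\/} is a formal $\mathbb Z$-linear combination $X=\sum c_AA$ of functors such that $X(U\oplus V)=X(U)+X(V)$ in the Green ring, for all modules over all groups and all extensions of $F$. It induces a linear map on each Green ring. These maps commute with restriction, inflation and extension of scalars. Operations are composed bilinearly, and this agrees with composition of the induced maps. If $X$ is homogeneous of degree $n$, its {\it symbol\/} is
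$$[X]=\sum c_AY(A),$$
taken in the Green ring of $\Sigma_n$ over the algebraic closure of $F$. We regard $\Phi^r$ as an operation by (\ref{phi}). By Newton's formula, $\psi^r$ is also an operation: it is $rS^r$ plus a combination of tensor products of two or more symmetric powers.

\begin{lemma}\label{maps}
Let $A$ have degree $n$. There are natural maps $\iota_y:V^{\otimes n}\to A(V)$ and $\pi_\eta:A(V)\to V^{\otimes n}$, linear in $y\in Y(A)$ and $\eta\in Y(A)^*$, with the following properties.

{\rm(i)} $\iota_{\sigma y}=\iota_y\sigma^{-1}$ and $\pi_{\sigma\eta}=\sigma\pi_\eta$ for $\sigma\in\Sigma_n$, and $\pi_\eta\iota_y=\sum_\sigma\eta(\sigma y)\sigma$.

{\rm(ii)} Let $V=V_1\oplus\cdots\oplus V_b$, and let $e$ be the projection of $V^{\otimes n}$ onto the sum of the $V_{i_1}\otimes\cdots\otimes V_{i_n}$ with $i_1<\cdots<i_n$. If $(y_k)$ and $(\eta_k)$ are dual bases, then $\sum_k\iota_{y_k}e\pi_{\eta_k}$ is the projection of $A(V)$ onto its multilinear weight spaces.
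\end{lemma}

\begin{proof}
The multilinear weight space of $A(V^{\oplus n})$ is $Y(A)\otimes V^{\otimes n}$, with $\Sigma_n$ acting diagonally. The sum map $V^{\oplus n}\to V$ gives a map $\iota$ from this space to $A(V)$, and the diagonal map gives a map $\pi$ in the other direction. These satisfy $\iota\sigma=\iota$, $\sigma\pi=\pi$ and $\pi\iota=\sum_\sigma\sigma$. Put $\iota_y=\iota(y\otimes-)$ and $\pi_\eta=(\eta\otimes1)\pi$. Then (i) follows. For (ii), note that $\pi$ preserves weights, and that $\iota$ maps $Y(A)\otimes V_{i_1}\otimes\cdots\otimes V_{i_n}$ isomorphically onto the corresponding weight space when $i_1<\cdots<i_n$.
\end{proof}

\begin{lemma}\label{regular}
Let $r$ be a power of $p$, and let $D$ be an abelian regular subgroup of $\Sigma_{rs}$ with exactly one subgroup $D_0$ of order $s$. On restriction to $D$, and modulo modules induced from proper subgroups of $D$,
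$$[\Phi^r\circ\psi^s]\equiv rs\,\Lie(r),$$
where $D/D_0$ is regarded as a regular subgroup of $\Sigma_r$.
\end{lemma}

\begin{proof}
The partitions fixed by an abelian regular group are the orbit partitions of its subgroups. So, modulo induced modules, only these contribute to (\ref{wr}). Suppose that $Y(B)$ is a permutation module, and that the subgroup in question fixes $c$ of its basis elements. Then the whole group fixes $c$ basis elements of $Y(B)^{\otimes r}$, so the contribution is congruent to $cY(A)$.

Here $c=1$ if $B$ is a symmetric power, and $c=0$ if $B$ is a tensor product of two or more symmetric powers. Hence $[\Phi^r\circ\psi^s]\equiv s[\Phi^r]$, with $D$ acting through $D/D_0$. If $r>1$ then $\Phi^r=rL^r-(r/p)L^{r/p}\circ T^p$, and the same argument applied to $D/D_0$ gives $Y(L^{r/p}\circ T^p)\equiv0$.
\end{proof}

\begin{lemma}\label{proj}
Suppose that $Y(B)$ is projective. If $Y(A)$ is projective then so is $Y(A\circ B)$. Also, $Y(L^r\circ B)$ is projective on restriction to the stabiliser of a point.
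\end{lemma}

\begin{proof}
If one module is projective on restriction to a normal subgroup, and another is a projective module for the quotient, then their tensor product is projective. By (\ref{wr}) this gives the first statement. The second follows in the same way from Mackey's formula, because the stabiliser of a point and a partition lies in a conjugate of $\Sigma_s\times(\Sigma_s\wr\Sigma_{r-1})$, where $s$ is the degree of $B$.
\end{proof}

\section{Endomorphisms of tensor powers}

In this section $F$ is algebraically closed. The group $P$ is $C_p\times C_p$ if $p$ is odd, and is $C_4\times C_2$ or $C_2\times C_2\times C_2$ if $p=2$. We write $\hH^*$ for Tate cohomology and $\Omega$ for the Heller operator, and refer to \cite{Be} for background.

Fix subgroups $K<E\leq P$ with $|K|=p$ and $E\cong C_p\times C_p$. The quotient $\cal S$ of $H^*(E,F)$ by its nilradical is a polynomial ring in two variables. So, by restriction to $E$, any class in $H^*(P,F)$ can be evaluated at a point $z\in F^2$. Let $\fp$ be the prime ideal of classes with image $0$ in $\cal S$.

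We choose $\varepsilon\in H^*(P,\mathbb F_p)$ as follows. For $p$ odd, it is the product of the two elements of a basis of $H^1$. For $C_4\times C_2$, it is the element of $H^1$ with kernel $E$. For $C_2\times C_2\times C_2$, it is the product of the seven non-zero elements of $H^1$. The standard descriptions of these cohomology rings show that, in each case:
\begin{itemize}
\item[(a)] every automorphism of $P$ multiplies $\varepsilon$ by a non-zero scalar;
\item[(b)] $\varepsilon$ restricts to $0$ on $K$ and on every non-cyclic proper subgroup;
\item[(c)] the annihilator of $\varepsilon$ in $H^*(P,F)$ is contained in $\fp$.
\end{itemize}

The Chern classes of the complex linear characters of $P$ generate a subring of $H^*(P,\mathbb F_p)$ which is stable under ${\rm Aut}(P)$. After extension of scalars, $\cal S$ is finite over this subring, and so over its invariants. Hence there are ${\rm Aut}(P)$-invariant elements $\alpha$ and $\beta$ of the subring, of the same even degree $d>0$, whose only common zero in $F^2$ is $0$. The map $(\alpha,\beta):F^2\to F^2$ is finite, hence surjective. At least one of $\alpha$ and $\beta$ restricts to a unit of $\hH^*(K,F)$. Call a Tate cohomology class {\it torsion\/} if it is killed by a power of $\alpha$ and by a power of $\beta$. Torsion classes restrict to $0$ on $K$.

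\begin{lemma}\label{N}
There are an $FP$-module $N$ and a non-zero $\gamma\in N^P$ such that

{\rm(i)} $\varepsilon$ annihilates ${\rm Ext}^*_{FP}(N,N)$;

{\rm(ii)} $F\gamma$ is a direct summand of $N$ as an $FK$-module, and if $u\in H^j(P,F)$ with $j\geq2$ and $u\gamma=0$ then $u\in\fp$;

{\rm(iii)} every element of $\hH^i(P,N)$ with $i<0$ is torsion, and every element of $\hH^0(P,N)$ is a scalar multiple of $\gamma$ plus a torsion element.
\end{lemma}

\begin{proof}
Let $\cal H$ be $H^*(E,F)$ or, for odd $p$, its quotient by $(\varepsilon)$. Then $\alpha^j,\beta^j$ is a regular sequence on $\cal H$. So if $u,v\in\cal H$ have degree $i+jd$ and $\beta^ju=\alpha^jv$, then
\begin{equation}\label{depth}
u=\alpha^jc\quad\mbox{and}\quad v=\beta^jc\quad\mbox{for some $c\in\cal H$ of degree $i$.}
\end{equation}
Here $c=0$ if $i<0$, and $c$ is a scalar if $i=0$. Taking $u=\alpha^j\xi$ and $v=\beta^j\xi$ with $j$ large, we see that every $\xi\in\hH^i(E,F)$ with $i<0$ is torsion.

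If $p=2$, let $N=F[P/E]$ and let $\gamma$ be the sum of the cosets. Since $\varepsilon$ restricts to $0$ on $E$, all the assertions follow from Shapiro's lemma.

If $p$ is odd, let $0\to F\gamma\to N\to\Omega F\to0$ be the extension with class $\varepsilon$. Then (i) is Carlson's theorem that, for odd $p$, a class of even degree annihilates the Ext ring of its cone \cite[II, Proposition 5.9.6]{Be}. Statement (ii) follows from (b) and the exact sequence
$$\hH^{i-2}(P,F)\stackrel{\varepsilon}{\longrightarrow}\hH^i(P,F)\stackrel{\gamma}{\longrightarrow}\hH^i(P,N)\longrightarrow\hH^{i-1}(P,F).$$
Let $\xi\in\hH^i(P,N)$ with $i\leq0$. Its image in $\hH^{i-1}(P,F)$ is torsion, so for large $j$ we have $\alpha^j\xi=u\gamma$ and $\beta^j\xi=v\gamma$ with $u,v\in H^*(P,F)$. Then $\beta^ju\equiv\alpha^jv$ modulo $\varepsilon$. By (\ref{depth}), $\xi-c\gamma$ is killed by $\alpha^j$ and $\beta^j$. This proves (iii).
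\end{proof}

Following the usual pattern of proofs of wildness, we now encode a pair of matrices in a module. Let $a$ be a large integer, let $W=F^a$ and $Q=W\oplus W$, both with trivial action of $P$, and let $g_1$ and $g_2$ be permutation matrices generating $\Sigma_a$. Put
$$\Delta=\alpha\beta(\alpha-\beta),\qquad C=\alpha^3\cdot1+\beta^3g_1+\alpha^2\beta(g_2-g_1-1),$$
and consider the matrices of cohomology classes
$$\nu=\begin{pmatrix}\Delta\\-C\end{pmatrix}:W\to Q,\qquad\omega=(C\ \ \Delta):Q\to W.$$
Clearly $\omega\nu=0$. For $z\neq0$, either $\Delta(z)\neq0$ or $C(z)$ is invertible. Hence $\omega(z)$ is surjective, with kernel the image of $\nu(z)$. Choose points $z_0,z_1,z_2$ at which $(\alpha,\beta)$ takes the values $(1,0)$, $(0,1)$, $(1,1)$. Then $\omega(z_0)$ is the first projection $Q\to W$, and
\begin{equation}\label{node}
\omega(z_1)=g_1\omega(z_0),\qquad\omega(z_2)=g_2\omega(z_0).
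\end{equation}
Let $h=\deg\varepsilon+3d-1$, and define $V$ to be the extension
\begin{equation}\label{V}
0\longrightarrow Q\longrightarrow V\longrightarrow W\otimes\Omega^hF\longrightarrow0
\end{equation}
with class $\varepsilon\nu\in{\rm Hom}(W,Q)\otimes H^{h+1}(P,F)$. All constants implied by the notation $O(\ )$ will be independent of $a$.

\begin{lemma}\label{Vprop}
The module $V$ is defined over $\mathbb F_p$, has dimension $O(a)$, and is isomorphic to its twist by any automorphism of $P$. The sequence {\rm(\ref{V})} splits over $K$. The indecomposable summands of the restrictions of $V$ to proper subgroups of $P$ belong to a finite list independent of $a$.
\end{lemma}

\begin{proof}
By (a), an automorphism multiplies $\varepsilon\nu$ by a non-zero scalar. By (b), (\ref{V}) splits over $K$ and over non-cyclic proper subgroups. Cyclic subgroups have only finitely many indecomposable modules.
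\end{proof}

Fix $n$, and write $M=V^{\otimes n}$ and $M_0=Q^{\otimes n}$. Since $M_0$ is a trivial summand of $M$ over $K$, we may regard it as a subspace of $\hH^0(K,M)$. Let $\cal A$ be the algebra of those $FK$-endomorphisms of $M$ whose action on $\hH^0(K,M)$ preserves both $M_0$ and the kernel of $\omega(z_0)^{\otimes n}:M_0\to W^{\otimes n}$. Each $\phi\in\cal A$ induces an endomorphism $\bar\phi$ of $W^{\otimes n}$. The map $\phi\mapsto\bar\phi$ is an algebra homomorphism. It does not increase rank, and it takes each place permutation to the same place permutation.

\begin{lemma}\label{key}
Every $FP$-endomorphism $\phi$ of $M$ lies in $\cal A$, and $\bar\phi$ commutes with the diagonal action of $\Sigma_a$ on $W^{\otimes n}$.
\end{lemma}

\begin{proof}
By Lemma \ref{N}(i), the sequence (\ref{V}) splits when tensored with $N$. Applying this to one tensor factor at a time, we get $M\otimes N=(M_0\otimes N)\oplus M'$, where $M'$ is a direct sum of modules $(\Omega^hF)^{\otimes k}\otimes N$ with $k\geq1$. Such a module has $\hH^0$ equal to $\hH^{-kh}(P,N)$. Hence, by Lemma \ref{N}(iii), for each $v\in M^P$ there is $v_0\in M_0$ such that
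\begin{equation}\label{tors}
(v-v_0)\otimes\gamma\ \mbox{ is torsion in }\hH^0(P,M\otimes N).
\end{equation}
Restricting to $K$ and using Lemma \ref{N}(ii), we find that $v=v_0$ in $\hH^0(K,M)$. We apply this with $v=\phi(x)$ for $x\in M_0$. It shows that $\phi$ preserves the subspace $M_0$ of $\hH^0(K,M)$, and acts on it by the map $\phi_0:x\mapsto v_0$.

We may view $\omega$ as a stable homomorphism $Q\to W\otimes\Omega^{-3d}F$. Since $\omega\nu=0$, it extends to a stable homomorphism on $V$. The $n$th tensor power of this extension induces an $H^*(P,F)$-linear map
$$f:H^*(P,M)\longrightarrow W^{\otimes n}\otimes H^{*+3dn}(P,F),$$
given on $M_0$ by $\omega^{\otimes n}$. By (\ref{tors}), $f(v-v_0)\gamma$ is killed by a power of $\alpha$. Since $\alpha\notin\fp$, Lemma \ref{N}(ii) gives $f(v)\equiv f(v_0)$ modulo $\fp$. Thus
\begin{equation}\label{modp}
f\phi(x)\equiv\omega^{\otimes n}\phi_0(x)\pmod\fp\qquad\mbox{for all }x\in M_0.
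\end{equation}

The class of an extension vanishes when pushed forward to the middle term. Hence $\varepsilon\nu(w)=0$ in $H^*(P,V)$ for all $w\in W$. It follows that $\varepsilon$ kills the image in $H^*(P,M)$ of every element
$$\xi=x_1\otimes\cdots\otimes\nu(w)\otimes\cdots\otimes x_n\in M_0\otimes H^{3d}(P,F)\qquad(x_i\in Q).$$
Therefore $\varepsilon f\phi(\xi)=0$, and $f\phi(\xi)\equiv0$ modulo $\fp$ by (c). By (\ref{modp}), $\omega(z)^{\otimes n}\phi_0$ kills $\xi(z)$ for every $z\neq0$. But the elements $\xi(z)$ span the kernel of $\omega(z)^{\otimes n}$. So $\phi\in\cal A$, and
$$\omega(z)^{\otimes n}\phi_0=\chi(z)\,\omega(z)^{\otimes n}$$
for a unique endomorphism $\chi(z)$ of $W^{\otimes n}$.

The function $\chi$ is regular on $F^2\setminus\{0\}$, since $\omega(z)$ has regular right inverses locally, and it is unchanged by scaling $z$. It is therefore a regular function on the projective line, and so is constant, with value $\chi(z_0)=\bar\phi$. For $i=1,2$, (\ref{node}) now gives
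$$g_i^{\otimes n}\bar\phi\,\omega(z_0)^{\otimes n}=\omega(z_i)^{\otimes n}\phi_0=\bar\phi\,g_i^{\otimes n}\omega(z_0)^{\otimes n}.$$
Hence $\bar\phi$ commutes with $g_1^{\otimes n}$ and $g_2^{\otimes n}$.
\end{proof}

\begin{lemma}\label{kappa}
For large $a$ there is a homomorphism of $F\Sigma_n$-bimodules $\kappa:{\rm End}_{FP}(M)\to F\Sigma_n$ such that $\kappa(1)=1$ and $\bar\phi-\kappa(\phi)$ has rank $O(a^{n-1})$, uniformly in $\phi$.
\end{lemma}

\begin{proof}
We use the diagram basis of the partition algebra. By Lemma \ref{key}, a matrix entry of $\bar\phi$ depends only on the pattern of equalities among its $2n$ indices. For a partition $\lambda$ of the $2n$ index positions, let $D_\lambda$ be the matrix with entry $1$ where the indices are constant on each block, and $0$ elsewhere. By inclusion and exclusion, $\bar\phi$ is a linear combination of the $D_\lambda$.

Now $D_\lambda$ factors through $W^{\otimes k}$, where $k$ is the number of blocks containing both a row position and a column position. Also $k<n$ unless $D_\lambda$ is a place permutation. So $\bar\phi$ differs from some $\kappa(\phi)\in F\Sigma_n$ by a map of rank $O(a^{n-1})$. A non-zero element of $F\Sigma_n$ has rank at least $\binom an$ on $W^{\otimes n}$. Hence, for large $a$, $\kappa(\phi)$ is unique and $\kappa$ has the stated properties.
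\end{proof}

\section{The Presentation Theorem}

We first show that the Green ring of one wild group detects symbols of all degrees.

\begin{theorem}\label{detect}
Let $G$ be a wild finite group. Let $X$ be an operation of degree at most $n$, and let $X_n$ be its component of degree $n$. If $X$ induces the zero map on $R_{FG}$ then $[X_n]=0$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. The group $G$ has a subgroup $P$ as in \S3. Indeed, by \cite[Theorem 5.4.10]{Go}, a Sylow $p$-subgroup has a normal subgroup $E\cong C_p\times C_p$, and this suffices for odd $p$. If $p=2$ and $E$ were self-centralising in the Sylow subgroup, the latter would be $E$ or dihedral of order $8$. So $E$ lies in an abelian subgroup of order $8$.

Let $V$ be as in \S3. Since $V$ is defined over $\mathbb F_p$ we have $X(V{\uparrow}^G)=0$, and we may now assume that $F$ is algebraically closed. By Mackey's formula and Lemma \ref{Vprop}, the restriction of $V{\uparrow}^G$ to $P$ is the direct sum of $c=|N_G(P):P|$ copies of $V$ and $O(a)$ modules from a fixed finite list. As $X$ is additive, $cX(V)$ is a difference of modules of dimension $O(a)$. Write $cX_n=A-B$, where $A$ and $B$ are direct sums of functors. The components of lower degree contribute modules of dimension $O(a^{n-1})$, so
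$$A(V)\oplus U\cong B(V)\oplus U'$$
with $U$ and $U'$ of dimension $O(a^{n-1})$. Hence there are $FP$-maps $\theta:A(V)\to B(V)$ and $\theta':B(V)\to A(V)$ such that $\theta'\theta-1$ and $\theta\theta'-1$ have rank $O(a^{n-1})$.

For $\phi\in{\rm End}_{FP}(M)$, let $\tau(\phi)$ be the coefficient of the identity permutation in $\kappa(\phi)$. Define $\theta_0:Y(A)\to Y(B)$ by
$$\eta(\theta_0y)=\tau(\pi_\eta\theta\iota_y)\qquad(y\in Y(A),\ \eta\in Y(B)^*),$$
and define $\theta'_0$ similarly. Since $\tau(\sigma\phi\sigma^{-1})=\tau(\phi)$ for $\sigma\in\Sigma_n$, Lemma \ref{maps}(i) shows that $\theta_0$ and $\theta'_0$ are $F\Sigma_n$-homomorphisms. We prove that they are mutually inverse when $a$ is large.

Write $V=V_1\oplus\cdots\oplus V_b$ as a direct sum of indecomposable $FK$-modules, where $V_1,\dots,V_{2a}$ are the coordinate lines of $Q$, in order. Let $e$ be as in Lemma \ref{maps}(ii). Then $e\in\cal A$, and $\bar e$ is the projection onto the span of the basis tensors of $W^{\otimes n}$ with strictly increasing indices. Thus $\bar e$ has rank $\binom an$, and $\bar e\sigma\bar e=0$ for $1\neq\sigma\in\Sigma_n$.

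Write $\approx$ for equality up to a map of rank $O(a^{n-1})$. By Lemma \ref{kappa},
\begin{equation}\label{tau}
\bar e\,\bar\phi\,\bar e\approx\tau(\phi)\,\bar e\qquad\mbox{for all }\phi\in{\rm End}_{FP}(M).
\end{equation}
Since $b=O(a)$ and $\dim V_i\leq p$, the weight spaces of $B(V)$ which are not multilinear have total dimension $O(a^{n-1})$. Let $(y_k)$ and $(\eta_k)$ be dual bases for $Y(B)$. By Lemma \ref{maps}(ii), for $y\in Y(A)$ and $\eta\in Y(A)^*$,
$$\pi_\eta\iota_y\approx\pi_\eta\theta'\theta\iota_y\approx\sum_k(\pi_\eta\theta'\iota_{y_k})\,e\,(\pi_{\eta_k}\theta\iota_y).$$
The first and last expressions lie in $\cal A$, by Lemma \ref{key}. Apply $\phi\mapsto\bar\phi$, multiply on both sides by $\bar e$, and use (\ref{tau}). Since $\tau(\pi_\eta\iota_y)=\eta(y)$, we obtain
$$\eta(y)\,\bar e\approx\sum_k\eta(\theta'_0y_k)\,\eta_k(\theta_0y)\,\bar e=\eta(\theta'_0\theta_0y)\,\bar e.$$
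As $\bar e$ has rank $\binom an$, the two scalars are equal for large $a$. Thus $\theta'_0\theta_0=1$, and by symmetry $\theta_0\theta'_0=1$. Therefore $c[X_n]=Y(A)-Y(B)=0$, and so $[X_n]=0$.
\end{proof}

In particular, two operations of the same degree which induce the same map on $R_{FG}$ have the same symbol.

For $k$ prime to $p$, let $\Psi^k$ be the composite of the operations $-\Phi^\ell$, where $\ell$ runs through the prime factors of $k$, with multiplicity and in non-decreasing order. It induces the same maps as $\psi^k$. For $s=p^mk$ with $m\geq1$ and $p\nmid k$, put $\Theta^s=\Phi^{p^m}\circ\Psi^k$. A {\it word\/} is an operation of the form
$$\Psi^k\circ\Theta^{s_1}\circ\cdots\circ\Theta^{s_j},\qquad j\geq0,\quad p\nmid k,\quad p\mid s_i.$$

\begin{lemma}\label{nonproj}
If $p\mid s$, then some non-projective indecomposable module has non-zero coefficient in $[\Theta^s]$. If $p\nmid k$, then $[\Psi^k]\neq0$.
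\end{lemma}

\begin{proof}
Let $r=p^m$ with $m\geq0$. Cohen, Hemmer and Nakano \cite{CHN} proved that $\Lie(r)$ has complexity $m$. Hence it has complexity $m$ on some elementary abelian $p$-subgroup $D_1$ of $\Sigma_r$. It is projective on each point stabiliser $D_x$ in $D_1$, so its rank variety meets that of $D_x$ trivially. Thus $|D_1:D_x|\geq p^m$, and $D_1$ is regular. A summand $Z_0$ of complexity $m$ in the restriction of $\Lie(r)$ to $D_1$ then has vertex $D_1$.

Let $D=D_1\times\langle x\rangle$, where $x$ has order $k$ prime to $p$, acting regularly on $rk$ points. For a $D$-module $U$, put $f(U)=\sum_\zeta\zeta(x)\,m_\zeta$. Here $\zeta$ runs through the irreducible Brauer characters of $\langle x\rangle$, and $m_\zeta$ is the multiplicity of $Z_0\otimes\zeta$ as a summand of $U$. Then $f$ vanishes on modules induced from proper subgroups of $D$. If the subgroup does not contain $D_1$, this is because $Z_0$ has vertex $D_1$. Otherwise it is because a character induced from a proper subgroup of $\langle x\rangle$ vanishes at $x$.

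By Theorem \ref{detect} and Lemma \ref{regular}, $f([\Phi^r\circ\Psi^k])=rk\,f(\Lie(r))>0$. For $m=0$ this gives the second statement. For $m\geq1$ it gives the first, since $f$ then vanishes on projective modules.
\end{proof}

\begin{theorem}[Presentation Theorem]\label{main}
Let $F$ be any field of characteristic $p$ and $G$ a wild finite group. The words form a $\mathbb Z$-basis of the ring of endomorphisms of $R_{FG}$ generated by the Lie resolvents. This ring has a presentation with generators $\Phi^r$, $r\geq1$, and defining relations {\rm(\ref{rel})}.
\end{theorem}

\begin{proof}
The relations (\ref{rel}) imply that the $\Phi^\ell$ commute, for primes $\ell\neq p$, and that each $\Phi^r$ is $0$ or $\pm\Phi^{p^m}\circ\Psi^k$. So the ring which they define is spanned by the words. It remains to show that the words are linearly independent on $R_{FG}$. By Theorem \ref{detect}, it suffices to show that the words of each degree $n$ have linearly independent symbols. We use induction on $n$, working over the algebraic closure.

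If $p\nmid n$, the only word is $\Psi^n$ and Lemma \ref{nonproj} applies. If $p\mid n$, a non-trivial combination of words has the form
$$X=\sum_{s'}X_{s'}\circ\Theta^{s'},$$
where $X_{s'}$ is a combination of words of degree $n/s'$. Let $s$ be least such that the combination $X_s$ is non-trivial, and put $r=n/s$. By induction, $[X_s]\neq0$. By Lemma \ref{nonproj}, there is a non-projective indecomposable $\Sigma_s$-module $Z$ with coefficient $c_Z\neq0$ in $[\Theta^s]$.

Fix a partition $b_1,\dots,b_r$ of $\{1,\dots,n\}$ into blocks of size $s$, with Young subgroup $\Sigma=\Sigma_s\times\cdots\times\Sigma_s$. The module $Z^{\otimes r}$ for $\Sigma_s\wr\Sigma_r$ is indecomposable over $\Sigma$. For a $\Sigma_n$-module $U$, let $m(U)$ be the quotient of ${\rm Hom}_\Sigma(Z^{\otimes r},U)$ by the subspace of maps which are not split injective. This is a $\Sigma_r$-module, whose dimension is the multiplicity of $Z^{\otimes r}$ in $U$. We obtain a linear map $m$ between Green rings, and we shall show that $m([X])\neq0$.

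Let $B$ be one of the functors occurring in $\Theta^{s'}$, where $s'\geq s$. For a prime $\ell\neq p$ we have $\Phi^\ell=\ell L^\ell-T^\ell$, and $\Lie(\ell)$ is projective. So, by Lemma \ref{proj}, $Y(B)$ is projective on the stabiliser of a point.

Let $A$ have degree $n/s'$, and consider the summand of $Y(A\circ B)$ belonging to a partition $\cal B$, as in (\ref{wr}). Suppose that $b_i$ is not a block of $\cal B$. Since $s'\geq s$, every block of $\cal B$ contains a point outside $b_i$. So the stabiliser of $\cal B$ in the $i$th factor of $\Sigma$ fixes a point in every block, and the summand is projective for this stabiliser. Hence the sum of the summands over the $\Sigma$-orbit of $\cal B$ is projective for the $i$th factor, and has no summand isomorphic to $Z^{\otimes r}$.

It follows that $m(Y(A\circ B))=0$ if $s'>s$. If $s'=s$, only the partition $b_1,\dots,b_r$ contributes, and
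$$m(Y(A\circ B))=(F^c)^{\otimes r}\otimes Y(A)=Y(A\circ I_c),$$
where $c$ is the multiplicity of $Z$ in $Y(B)$ and $I_c$ is the functor $V\mapsto V^{\oplus c}$. Since $X_s$ is additive, Theorem \ref{detect} gives $[X_s\circ I_c]=c[X_s]$. Summing over $B$, we obtain $m([X])=c_Z[X_s]\neq0$.
\end{proof}

The ring in Theorem \ref{main} is thus the free product of the polynomial ring on the $\Phi^\ell$, for primes $\ell\neq p$, and the free associative ring on $\Phi^p,\Phi^{p^2},\dots$. We can now list all factorisations.

\begin{corollary}
{\rm(i)} Let $G$ be wild and let $r,s>1$. Then $\Phi^{rs}=\Phi^r\circ\Phi^s$ if and only if either $s$ is prime to $pr$, or one of $r$ and $s$ is divisible by the square of a prime other than $p$.

{\rm(ii)} Let $p$ be odd and $G$ finite. Then {\rm(\ref{rel})} is a complete set of relations between the Lie resolvents if and only if the Sylow $p$-subgroups of $G$ are not cyclic.
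\end{corollary}

\begin{proof}
(i) The conditions are sufficient by (\ref{rel}). If the second fails, then $\Phi^r\circ\Phi^s$ is a word, up to sign. If moreover $p\mid s$, this word is not $\Theta^{rs}$, whereas $\Phi^{rs}$ is $0$ or $\pm\Theta^{rs}$. If $p\nmid s$ and $(r,s)>1$, then $\Phi^{rs}=0$.

(ii) If the Sylow subgroups are cyclic then $R_{FG}$ has finite rank, by Higman's theorem. The ring defined by (\ref{rel}) has infinite rank.
\end{proof}

We turn to the speculation of Bryant and Schocker.

\begin{theorem}\label{rho}
Let $F$ be any field of characteristic $p$ and $G$ a wild finite group. Then $\rho^r\neq0$ on $R_{FG}$ if and only if $r$ is a power of $p$.
\end{theorem}

\begin{proof}
By \cite[Theorem 5.1]{BS}, $\rho^r=0$ for all other $r$. Let $n=p^m$, and let $D$ be generated by an $n$-cycle. By Lemma \ref{regular},
$$[n\rho^n]=\sum_{i=0}^m[\Phi^{p^i}\circ\psi^{p^{m-i}}]\equiv n\sum_{i=0}^m\Lie(p^i)$$
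modulo modules induced from proper subgroups of $D$. Such modules have no trivial summand, while $\Lie(1)$ is trivial. So the trivial $D$-module has coefficient at least $n$ in $[n\rho^n]$. Hence $\rho^n\neq0$, by Theorem \ref{detect}.
\end{proof}

\section{Groups with cyclic Sylow 2-subgroups}

Until Theorem \ref{cyclic}, $F=\mathbb F_2$ and $G$ is cyclic of order $q\geq2$, a power of $2$. Let $Z=\langle z\rangle$ be the subgroup of order $2$. Write $V_r$ for the indecomposable module of dimension $r$, with $V_0=0$. As in the work of Himstedt and Symonds \cite{HS} on exterior powers, we shall compare $V_r$ with its Heller translate $V_{q-r}$.

For a module $M$, put $M^\circ=(1+z)M$ and $\widehat M=M^Z/M^\circ$. These are modules for $G/Z$. If $r\leq q/2$ then $V_r^\circ=0$ and $\widehat{V_r}=V_r$. If $r\geq q/2$ then $V_r^\circ=V_{r-q/2}$ and $\widehat{V_r}=V_{q-r}$.

Call $M$ {\it $Z$-induced\/} if it is a direct sum of copies of $V_{q/2}$ and $V_q$. This holds if and only if $\widehat M$ is free over $G/Z$, and then $M^Z$ is also free. Call $M$ {\it good\/} if it has no summand $V_r$ with $q/2<r<q$. In that case $M^\circ$ is free over $G/Z$, and $M$ is isomorphic to the direct sum of $\widehat M$ and a free module.

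Let $R(V)=\bigoplus R^n(V)$ be the free restricted Lie algebra on $V$, inside the tensor algebra $T(V)$. We use two standard forms of elimination (see \cite{St}). First,
\begin{equation}\label{laz}
R(U\oplus U')=R(U)\oplus R(U'\otimes T(U))
\end{equation}
as graded modules, and similarly for $L$. Here the second summand is the ideal generated by $U'$. Secondly, if $x$ belongs to a free generating set, the ideal generated by $x^2$ and the other generators $w$ has codimension $1$, and is freely generated by $x^2$ and the elements $w$ and $[w,x]$. The basis in the next proof is of the kind constructed by Guilfoyle and St\"ohr \cite{GS}.

\begin{lemma}\label{square}
Write $R^n=R^n(V)$ and $L^n=L^n(V)$. The natural isomorphism $\widehat{T^n(V)}\cong T^n(\widehat V)$ induces surjections $\widehat{R^n}\to R^n(\widehat V)$ and $\widehat{L^n}\to L^n(\widehat V)$, which are bijective for odd $n$. Moreover:

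{\rm(i)} the kernel of $\widehat{L^{2k}}\to L^{2k}(\widehat V)$ is isomorphic to $(R^k)^\circ$;

{\rm(ii)} if $\dim\widehat V\leq1$, then $\widehat{R^{2k}}\cong(R^k)^Z$.
\end{lemma}

\begin{proof}
As a $Z$-module, $V=U\oplus U'$ with $U$ trivial and $U'$ free. By (\ref{laz}), $R=R(V)=R(U)\oplus I$, where $I$ has a homogeneous free generating set on which $Z$ acts freely.

Take generators $x$ and $y=zx$ of least degree, and eliminate $x$ and then $y$. The new generators are
$$u=[x,y],\quad x^2,\quad y^2,\quad[x^2,y],\quad[y^2,x],$$
together with $w$, $[w,x]$, $[w,y]$ and $[[w,x],y]$ for each remaining $w$. For one $w$ in each $Z$-orbit, replace $[[w,x],y]$ by $[[w,y],x]=[[w,x],y]+[w,u]$. Then $Z$ fixes $u$ and permutes the other generators freely. Eliminating $u$ by (\ref{laz}) leaves a generating set on which $Z$ again acts freely. Repeating this process, we find that $I$ has a homogeneous basis of elements
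$$x_i,\qquad zx_i,\qquad u_i^{2^j}\quad(j\geq0),\qquad\mbox{where }u_i=[x_i,zx_i].$$

So $J=I^Z$ has basis $x_i+zx_i$, $u_i^{2^j}$, and $\widehat I$ has basis $u_i^{2^j}$. Note that
\begin{equation}\label{u}
(x_i+zx_i)^2=u_i+(1+z)(x_i^2).
\end{equation}
The subspace of those $v\in R^Z$ with $[v,R^Z]\subseteq R^\circ$ contains $R^\circ$ and is closed under squaring. By (\ref{u}) it contains $J$. Hence squaring is additive as a map $J\to\widehat I$. By (\ref{u}) again, it takes basis to basis, and so gives bijections $J^k\to\widehat{I^{2k}}$.

The map $R^Z\to T(\widehat V)$ takes $R(U)$ isomorphically onto $R(\widehat V)$ and kills $J$, since $I$ lies in a free $Z$-submodule of $T(V)$. Thus $J$ is $G$-invariant, and squaring is a $G$-isomorphism from $J^k$ to the kernel of $\widehat{R^{2k}}\to R^{2k}(\widehat V)$. Also $L(U)$ maps onto $L(\widehat V)$, and for odd $n$ we have $L^n=R^n$ and $\widehat{I^n}=0$. This proves the first assertions. If $\dim U\leq1$, then $R(U)$ is abelian and squaring maps $R^k(U)$ bijectively to $R^{2k}(U)$. This gives (ii).

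For (i), use the exact sequence $0\to L^{2k}\to R^{2k}\to R^k\to0$, in which $v^2\mapsto v$. The map $\widehat{R^{2k}}\to\widehat{R^k}$ is onto, because the square of a fixed element is fixed. As the Tate cohomology of $Z$ has period $1$, the sequence
$$0\to\widehat{L^{2k}}\to\widehat{R^{2k}}\to\widehat{R^k}\to0$$
is exact. It maps onto the sequence $0\to L^{2k}(\widehat V)\to R^{2k}(\widehat V)\to R^k(\widehat V)\to0$. The middle and right-hand kernels are $J^k$ and $J^k/(R^k)^\circ$, and the map between them is the natural one. So the left-hand kernel is $(R^k)^\circ$.
\end{proof}

Part (i) of the next lemma, for $L^n$, is due to Bryant and Michos \cite{BM}.

\begin{lemma}\label{good}
{\rm(i)} If $V$ is free, then all $R^n(V)$ and $L^n(V)$ are $Z$-induced.

{\rm(ii)} If $q=4$, then $R^n(V_3)$ is $Z$-induced for $n\geq2$, and $L^n(V_3)$ is $Z$-induced for $n\geq3$.

{\rm(iii)} If $q/2<r<q$, then $R^n(V_r)$ is good when $2\mid n$, and $L^n(V_r)$ is good when $4\mid n$.
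\end{lemma}

\begin{proof}
In (i) and (ii), $\dim\widehat V\leq1$ and $V^Z$ is free over $G/Z$. Also $\widehat{R^n}=0$ for odd $n>1$. By Lemma \ref{square}(ii) and induction, $\widehat{R^n}$ and $(R^n)^Z$ are free for $n\geq2$. Since $L^n(\widehat V)=0$ for $n\geq2$, the statements about $L^n$ follow from Lemma \ref{square}(i).

For (iii), let $C$ be the subgroup of order $4$. A module $V_t$ with $t=iq/4+j$ and $0\leq j<q/4$ restricts to $C$ as $jV_{i+1}+(q/4-j)V_i$. So a module is good provided that its restriction to $C$ has no summand $V_3$. Also, the restriction $V$ of $V_r$ is a direct sum of copies of $V_2$, $V_3$ and $V_4$.

We now work over $C$. Repeated use of (\ref{laz}) gives $R(V)=\bigoplus_jR(U_j)$ and $L(V)=\bigoplus_jL(U_j)$, where $U_j$ is an indecomposable summand of $V^{\otimes d_j}$, placed in degree $d_j$. If $U_j$ is $V_1$ or $V_2$, then $Z$ acts trivially on $R(U_j)$ and $L(U_j)$, so $V_3$ does not occur in them. The same holds for $U_j=V_4$, by (i). If $U_j=V_3$, then $d_j$ is odd, because $V_3^2=V_1+2V_4$ and $V_2$ and $V_4$ span an ideal of the Green ring. By (ii), $V_3$ can then occur in $R(U_j)$ only in degree $d_j$, and in $L(U_j)$ only in degrees $d_j$ and $2d_j$.
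\end{proof}

\begin{theorem}\label{cyclic}
Let $F$ be any field of characteristic $2$, and let $G$ be a finite group with cyclic Sylow $2$-subgroups of order $q$. Then

{\rm(i)} $\Phi^r=0$ whenever $4\mid r$;

{\rm(ii)} $\rho^r\neq0$ if and only if $r\mid q$.
\end{theorem}

\begin{proof}
By the Factorisation Theorem and \cite[Theorem 5.1]{BS}, we need only consider degrees $n=2^m$. Suppose first that $G$ is cyclic of order $q$. Its modules are defined over $\mathbb F_2$, so we may take $F=\mathbb F_2$. We have $\Phi^n(V_1)=\mu(n)V_1$ and $\psi^n(V_1)=V_1$, which settles the case $q=1$. We shall use the formula $\psi^n(V_q)=(n,q)V_{q/(n,q)}$ from \cite[\S4]{BJP}.

(i) Let $n\geq4$. For $q=2$, Bryant's result $\rho^n=0$ \cite[Corollary 4.5 and Lemma 4.6]{B2} gives
$$0=n\rho^n(V_2)=\Phi^n(V_2)+2\sum_{i<m}\mu(2^i)V_1=\Phi^n(V_2).$$
Now let $q\geq4$. By induction on $q$, we have $\Phi^n(V_r)=0$ for $r\leq q/2$. Let $\cal I$ be the span of $V_{q/2}$ and $V_q$. Restriction to $Z$ is injective on $\cal I$, and $\Phi^n$ vanishes for $Z$. So it suffices to show that $\Phi^n(V_r)\in\cal I$ for $r>q/2$. For $r=q$ this follows from Lemma \ref{good}(i).

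Let $V=V_r$ with $q/2<r<q$, and put $W=\widehat V=V_{q-r}$. By Lemma \ref{good}(iii), $R^{n/2}(V)^\circ$ is free over $G/Z$. So, by Lemma \ref{square}(i), $\widehat{L^n(V)}$ is the direct sum of $L^n(W)$ and a free $G/Z$-module. Since $L^n(V)$ is good, $L^n(V)-L^n(W)\in\cal I$.

Since $V=\Omega W$ and $\Omega^2F=F$, the module $V\otimes V$ is the direct sum of $W\otimes W$ and a free module. So $L^{n/2}(V^2)-L^{n/2}(W^2)\in\cal I$, by (\ref{laz}) and Lemma \ref{good}(i). By (\ref{phi}), $\Phi^n(V)-\Phi^n(W)\in\cal I$. As $\Phi^n(W)=0$, this proves (i) for cyclic $2$-groups.

(ii) We first check that $\psi^n(V)=(\dim V)V_1$ for all $V$ when $q\mid n$. By induction on $q$, this holds for modules on which $Z$ acts trivially, and it holds after restriction to the maximal subgroup. Restriction is injective on the ideal of modules induced from that subgroup. So it is enough to treat $V=V_{q-j}$, with $j\leq q/2$, modulo this ideal.

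By a theorem of Symonds \cite{Sy} (see \cite[Theorem 1.2]{HS}), $S^i(V)\equiv\Omega^{i'}\Lambda^{i'}(V_j)$, where $i'$ is the remainder of $i$ modulo $q$. Thus
$$\sum_iS^i(V)t^i\equiv(1-t^q)^{-1}\sum_i\Lambda^i(V_j)(V_{q-1}t)^i.$$
Taking logarithms and using $V_{q-1}^2\equiv V_1$, we get $\psi^n(V)\equiv qV_1-\psi_\Lambda^n(V_j)$, where $\psi_\Lambda^n$ is the Adams operation defined by exterior powers. For a cyclic group of order $q/2$, $\psi_\Lambda^n$ is the dimension map whenever $q\mid n$, by \cite[\S4]{BJP}. Hence $\psi^n(V)\equiv(q-j)V_1$, as required.

By (i), $n\rho^n=\psi^n+\Phi^2\circ\psi^{n/2}$ for $n\geq2$. If $n>q$ this is $0$, since $\Phi^2(V_1)=-V_1$. If $j$ is a power of $2$, then $\Lambda^2(V_{2j})=V_j+(j-1)V_{2j}$, and so $\Phi^2(V_{2j})=2V_j-2V_{2j}$. Hence, for $2\leq n\leq q$,
$$\rho^n(V_q)=2V_{q/n}-V_{2q/n}\neq0.$$

Finally, let $G$ be arbitrary. It has a normal $2$-complement, so the non-vanishing follows by inflation. For the vanishing we may take $F$ algebraically closed, by the Noether--Deuring theorem. By Conlon's induction theorem \cite[I, \S5.6]{Be}, an element of $R_{FG}$ is $0$ if it restricts to $0$ on every extension of a normal $2$-subgroup by a cyclic group of odd order. Here all such subgroups are cyclic. Their indecomposable modules have the form $V_r\otimes\zeta$ with $\dim\zeta=1$, and an operation $X$ of degree $n$ satisfies $X(V_r\otimes\zeta)=X(V_r)\zeta^n$. So the result follows from the case already proved.
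\end{proof}

For the groups of Theorem \ref{cyclic}, the Lie resolvents now give
$$rL^r(V)=\sum_k\mu(k)\,\psi^k(V^{r/k})+\sum_k\mu(k)\,\Phi^2(\psi^k(V^{r/2k})),$$
where $k$ is odd, with $k\mid r$ in the first sum and $2k\mid r$ in the second. Here $\Phi^2(U)=2\Lambda^2(U)-U^2$ for a module $U$. For cyclic $2$-groups, exterior squares and Adams operations of odd degree are known by \cite{HS} and \cite{BJA}. So all Lie powers of all modules for these groups are determined.

It would be interesting to know whether $\Phi^{p^m}=0$ for all $m\geq2$ on cyclic $p$-groups of odd order. Our proof does not extend directly, since it relies on every module for $Z$ being the sum of a trivial module and a free module.

\end{document}
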